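\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Euler vector fields, $b$-function, and jumping coefficients]
{Euler vector fields, $b$-function,\\ and jumping coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of a theorem of M.~Saito, according to which
the small roots of the $b$-function of an Euler-homogeneous function are,
after a change of sign, jumping coefficients. An integration by parts
along the Euler vector field replaces the $V$-filtration, its comparison
with the multiplier ideals, and the theory of Hodge modules. The argument
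also shows that the hypotheses of the theorem force the function to be
weighted homogeneous with positive weights.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Consider a non-constant holomorphic function $f$ on a complex manifold $X$
of dimension $n$, its divisor $D$, and a point $x\in D$. For $\beta>0$, the
germs $g$ such that $|g|^2|f|^{-2\beta}$ is locally integrable form a
coherent ideal $\cJ(X,\beta D)$, the multiplier ideal. One calls $\beta$ a
local jumping coefficient at $x$ if
$\cJ(X,\beta D)_x\ne\cJ(X,\beta'D)_x$ whenever $0<\beta'<\beta$. The
smallest one is the log canonical threshold $\alpha_{f,x}$. We put
$\alpha_{f,y}=+\infty$ for $y\notin D$.

Let $b_{f,x}(s)$ be the local $b$-function. By L.~Ein, R.~Lazarsfeld,
K.E.~Smith, and D.~Varolin [6], every local jumping coefficient in $(0,1]$
is a root of $b_{f,x}(-s)$. Our purpose is to give a simple proof of the
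following converse, which is Theorem~1 of M.~Saito's paper [13] (see 2.3):

\medskip\noindent
{\bf Theorem~1} (M.~Saito).
{\it Suppose that $0<\alpha<1$ and $b_{f,x}(-\alpha)=0$, and that

\noindent
$(a)$ some holomorphic vector field $\xi$ near $x$ satisfies $\xi f=f$,

\noindent
$(b)$ $\alpha_{f,y}>\alpha$ at all points $y$ of a punctured neighborhood
of $x$.

\noindent
Then $D$ has $\alpha$ as a local jumping coefficient at $x$.}

\medskip
The proof in [13], 3.3 rests on the $V$-filtration of Kashiwara and
Malgrange and on two results which are taken there from the theory of
Hodge modules. One is the theorem of N.~Budur and M.~Saito [3] that $V$
induces the multiplier ideals on $\cO_X$. The other is that the relevant
graded pieces of $\cO_X$ are killed by the maximal ideal. B.~Dirks and
M.~Musta\c{t}\u{a} [5] have since proved the first, for algebraic $f$,
without Hodge theory, see also [4]. They bound the roots of the
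$b$-functions of all the sections $gf^s$ by means of direct images of
$\cD$-modules, and then apply Sabbah's description of $V$.

None of this is used below. Besides resolution of singularities and basic
properties of coherent $\cD$-modules, we quote only the classical
inequality of B.~Lichtin ([10], Theorem~5, see also [9], Theorem~10.6):
$$
\text{every root of $b_{f,y}(-s)$ is at least $\alpha_{f,y}$.}
\leqno(0.1)
$$
This belongs to the identification of $\alpha_{f,y}$ with the smallest
root, which is recalled in [13] before Theorem~1 is stated. It does not
say whether any larger root is a jumping coefficient.

The idea is to compare both the roots and the jumping coefficients with
the eigenvalues of $\xi$. Let $\tau$ be the divergence of $\xi$ at $x$. It
is easy to see that $\lambda=\alpha-\tau$ is an eigenvalue of $\xi$ on the
jets of functions at $x$. A generalized eigenvector gives an ideal $I$,
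and we consider the integrability threshold $c(t)$ of
$|I|^{2t}|f|^{-2\beta}$ with respect to $\beta$. Integration by parts shows
that $c(t)=\tau+t\lambda$ provided that $c(t)$ is below the thresholds at
the nearby points. This proviso is satisfied for $t=0$ and for a small
$t>0$, hence for $t=1$ by concavity. So the jumping coefficient $c(1)$ is
equal to $\alpha$.

Applied to the linear part of $\xi$, the same argument gives a more
precise statement, which seems to be new (see 3.1):

\medskip\noindent
{\bf Theorem~2.}
{\it Under the hypotheses of Theorem~{\rm 1}, $\xi$ vanishes at $x$, and
the eigenvalues $w_1,\dots,w_n$ of its linear part are positive rational
numbers with sum $\alpha_{f,x}$. In suitable local coordinates, $f$ is a
weighted homogeneous polynomial of degree $1$ for these weights. For
$0<\beta\le\alpha$ the following are equivalent\,{\rm :}

\noindent
{\rm (i)} $b_{f,x}(-\beta)=0$.

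\noindent
{\rm (ii)} $\beta=\sum_i w_i(\nu_i+1)$ for some integers $\nu_i\ge 0$.

\noindent
{\rm (iii)} $\beta$ is a local jumping coefficient at $x$.}

\medskip
Several ingredients have a history. Detecting roots by eigenvectors
supported at a point is a standard method going back to Kashiwara and
T.~Yano, see [14], Chapter~III, and the structure of $\cD$-modules
supported at a point is used in [13] as well. Integration by parts at a
threshold is the method of [9] and [6] for the implication opposite to
Theorem~1; there it is applied to the operator in the functional equation.
Concave functions such as $c(t)$ are studied by S.~Bao, Q.~Guan, Z.~Mi,
and Z.~Yuan [2] under the name of Tian functions.

In Sect.~1, we pass from roots to eigenvalues. In Sect.~2, we pass from
eigenvalues to jumping coefficients, which completes the proof of
Theorem~1. In Sect.~3, we deduce Theorem~2.

\bigskip\bigskip
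\centerline{\bf 1. Roots of the $b$-function and eigenvalues}

\bigskip\noindent
{\bf 1.1.~Notation.}
The hypotheses of Theorem~1 are in force throughout. We take coordinates
$z=(z_1,\dots,z_n)$ in which $x=0$, and write $\fm$ for the maximal ideal
of $\cO=\cO_{X,0}$. Put
$$
\xi=\sum_i\xi_i\partial_i,\qquad \dv\xi=\sum_i\partial_i\xi_i,\qquad
\tau=(\dv\xi)(0),
$$
where $\partial_i=\partial/\partial z_i$. Recall that
$M=\cD_X[s]f^s/\cD_X[s]f^{s+1}$ is a coherent $\cD_X$-module, and that
$b_{f,y}(s)$ is the minimal polynomial of $s$ on $M_y$, see [7].

A coherent $\cD_X$-module supported at $0$ is a direct sum of copies of
$\bC[\partial]\delta$, see e.g. [8]. Here $\bC[\partial]\delta$ is the
space of linear forms $v$ on $\cO$ which vanish on some power of $\fm$,
with $\delta(h)=h(0)$, $(gv)(h)=v(gh)$, and
$(\partial_iv)(h)=-v(\partial_ih)$.

\medskip\noindent
{\bf 1.2.~Lemma.}
{\it The vector field $\xi$ vanishes at $0$, and $\alpha-\tau$ is an
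eigenvalue of $\xi$ on $\cO/\fm^k$ for all sufficiently large $k$.}

\medskip\noindent
{\it Proof.}
Let $Q=M/(s+\alpha)M$. Since $b_{f,y}$ is the minimal polynomial of $s$ on
$M_y$, we have $Q_y\ne0$ if and only if $b_{f,y}(-\alpha)=0$. So the
support of $Q$ near $0$ is exactly $\{0\}$, by $(b)$ and (0.1). The class
of $f^s$ generates $Q$, and it is killed by $\xi+\alpha$ because
$\xi f^s=sf^s$. Projecting it to a suitable direct summand, we get
$$
0\ne v\in\bC[\partial]\delta\quad\text{with}\quad \xi v=-\alpha v.
$$
If $\xi(0)\ne0$, then $\xi v$ would have higher degree in $\partial$ than
$v$. Hence $\xi(0)=0$, and $\xi$ preserves the powers of $\fm$. The
equation for $v$ reads $v(\xi h+h\dv\xi)=\alpha v(h)$. Thus $\alpha$ is an
eigenvalue of $\xi+\dv\xi$ on $\cO/\fm^k$ as soon as $v(\fm^k)=0$. This
operator has the same eigenvalues as $\xi+\tau$, since the two agree on
each $\fm^j/\fm^{j+1}$. The lemma is proved.

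\bigskip\bigskip
\centerline{\bf 2. Eigenvalues and jumping coefficients}

\bigskip\noindent
{\bf 2.1.~The threshold function of an eigenvalue.}
By resolution of singularities, $\alpha_{f,y}$ takes only finitely many
values near $0$. So $(b)$ gives a rational number $\gamma>\alpha$ such that
$\gamma<\alpha_{f,y}$ for all $y\ne0$ near $0$. By the Nullstellensatz,
$\cJ(X,\gamma D)_0$ contains $\fm^k$ for all large $k$, that is,
$$
|z|^{2k}|f|^{-2\gamma}\ \text{ is integrable near $0$.}
\leqno(2.1.1)
$$
Fix $k\ge2$ for which both this and Lemma~1.2 hold. Then fix an integer
$N>k$ with
$$
(1+k^2/N)\,\alpha<\gamma.
\leqno(2.1.2)
$$

Let $\lambda$ be an eigenvalue of $\xi$ on $\cO/\fm^k$. The projection
$\cO/\fm^N\to\cO/\fm^k$ is surjective on each generalized eigenspace. So
there are $g\in\cO\setminus\fm^k$ and $r\ge1$ with
$(\xi-\lambda)^rg\in\fm^N$. For $\varepsilon>0$ put
$$
g_j=\varepsilon^{-j}(\xi-\lambda)^jg,\qquad
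I=\fm^N+(g_0,\dots,g_{r-1}),\qquad
\rho=|z|^{2N}+\sum_{j=0}^{r-1}|g_j|^2.
$$
The ideal $I$ does not depend on $\varepsilon$, and $\rho$ is the sum of
the squared absolute values of a system of generators of $I$.

Take a log resolution $\pi$ of $f$ and $I$ near $0$ which is an
isomorphism outside $D$. Let $E_i$ be the components of $\pi^{-1}(D)$
meeting $\pi^{-1}(0)$, and let $m_i$, $e_i$, $a_i-1$ be the orders along
$E_i$ of $f$, of $I$, and of the Jacobian of $\pi$. For $t,\beta\in\bR$,
the change of variables formula shows that
$$
\rho^t|f|^{-2\beta}\ \text{is integrable near $0$}\iff
\beta<c(t):=\min_i\frac{a_i+te_i}{m_i}.
\leqno(2.1.3)
$$
The function $c$ is concave and independent of $\varepsilon$, and
$c(0)=\alpha_{f,0}$. Moreover $c(1)$ is a local jumping coefficient at
$0$, because $I\subset\cJ(X,\beta D)_0$ if and only if $\beta<c(1)$.

We shall need one bound on $c$ which is uniform in $N$:
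$$
c(t)\le(1+kt)\,c(0)\quad\text{for}\quad t\ge0.
\leqno(2.1.4)
$$
To see this, note that $|g|^{-2/k}$ is integrable near $0$. Indeed, let
$d<k$ be the order of $g$; we may assume $d>0$. In generic linear
coordinates, Weierstrass preparation writes $g$ as a unit times
$\prod_{j=1}^d(z_1-\zeta_j)$, with $\zeta_j$ depending on $z_2,\dots,z_n$.
Then $|g|^{-2/k}\le C\sum_j|z_1-\zeta_j|^{-2d/k}$, and the integral of the
right-hand side over a disc in $z_1$ is uniformly bounded. As
$\rho\ge|g|^2$, we can apply (2.1.3) with $t=-1/k$ and $\beta=0$. We get
$e_i<ka_i$ for all $i$, which gives (2.1.4).

\medskip\noindent
{\bf 2.2.~Proposition.}
{\it Let $t=0$ or $k/N\le t\le1$. If $c(t)<\gamma$, then
$c(t)=\tau+t\lambda$.}

\medskip\noindent
{\it Proof.}
We work on a small closed ball $B$ around $0$ on which $|z|\le1$,
$|f|\le1$, and the function in (2.1.1) is integrable. Let $\chi$ be a
smooth function supported in the interior of $B$, with $0\le\chi\le1$ and
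$\chi=1$ near $0$. The letter $C$ denotes constants which may depend on
$\varepsilon$ but not on $\beta$. Note that $\xi$ kills antiholomorphic
functions. In particular $\xi|f|^2=|f|^2$, and
$$
(\xi-\lambda)\rho=(\xi-\lambda)|z|^{2N}
+\varepsilon\sum_{j=0}^{r-1}g_{j+1}\overline{g_j}.
$$
The last sum has absolute value at most $\rho+|g_r|^2$. Since
$g_r\in\fm^N$ and $\xi(0)=0$, it follows that
$$
|\xi\rho/\rho-\lambda|\le\varepsilon+C|z|^{2N}/\rho.
\leqno(2.2.1)
$$
In particular $\xi\rho/\rho$ is bounded.

For $\beta<c(t)$, the function $u=\rho^t|f|^{-2\beta}$ is integrable on
$B$, and $\xi u=(t\,\xi\rho/\rho-\beta)u$ outside $D$. The identity
$\int(\xi\varphi+\varphi\dv\xi)=0$ for $\varphi=\chi u$ gives
$$
(\beta-\tau-t\lambda)\int\chi u=
\int\bigl(\xi\chi+\chi(\dv\xi-\tau)\bigr)u
+t\int\chi\,(\xi\rho/\rho-\lambda)\,u.
\leqno(2.2.2)
$$
(To justify this along $D$, use $\varphi=\theta(|f|^2/\eta)\chi u$, where
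$\theta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
As $\eta\to0$, the function $\xi\bigl(\theta(|f|^2/\eta)\bigr)
=\theta'(|f|^2/\eta)|f|^2/\eta$ stays uniformly bounded and tends to $0$
pointwise, so dominated convergence applies.)

We estimate the two integrands on the right by
$$
\aligned
|\xi\chi+\chi(\dv\xi-\tau)|\,\rho^t&\le\varepsilon\chi\rho^t+C|z|^{2k},\\
t\chi\,|\xi\rho/\rho-\lambda|\,\rho^t&\le\varepsilon\chi\rho^t+C|z|^{2k}.
\endaligned
$$
The first inequality holds because $\xi\chi=0$ and
$|\dv\xi-\tau|\le\varepsilon$ near $0$. The second is trivial for $t=0$.
For $k/N\le t\le 1$ it follows from (2.2.1), since $|z|^{2N}/\rho\le1$
implies
$$
|z|^{2N}/\rho\le(|z|^{2N}/\rho)^t\le|z|^{2k}/\rho^t.
$$
As $|f|^{-2\beta}\le|f|^{-2\gamma}$ on $B$, we obtain from (2.2.2) and
(2.1.1)
$$
|\beta-\tau-t\lambda|\int\chi u\le2\varepsilon\int\chi u+C.
$$
Let $\beta$ increase to $c(t)$. Then $\int\chi u\to\infty$ by (2.1.3) and
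monotone convergence, so that $|c(t)-\tau-t\lambda|\le2\varepsilon$. Since
$\varepsilon$ is arbitrary, the proposition is proved.

\medskip\noindent
{\bf 2.3.~Proof of Theorem~1.}
Put $t_0=k/N$. We have $c(0)\le\alpha<\gamma$ by (0.1), and then
$c(t_0)<\gamma$ by (2.1.4) and (2.1.2). So Proposition~2.2 gives
$$
c(0)=\tau,\qquad c(t_0)=\tau+t_0\lambda
\leqno(2.3.1)
$$
for any $\lambda$ and $g$ as in 2.1. By concavity, $c(1)\le\tau+\lambda$.

By Lemma~1.2 we may take $\lambda=\alpha-\tau$. Then
$c(1)\le\alpha<\gamma$, and Proposition~2.2 with $t=1$ gives
$c(1)=\alpha$. Since $c(1)$ is a local jumping coefficient at $0$,
Theorem~1 is proved.

\bigskip\bigskip
\centerline{\bf 3. Weighted homogeneity}

\bigskip\noindent
{\bf 3.1.~Proof of Theorem~2.}
We have $\xi(0)=0$ by Lemma~1.2, and $\sum_iw_i=\tau=\alpha_{f,0}$ by
(2.3.1). Let $\lambda$ be one of the $w_i$, that is, an eigenvalue of
$\xi$ on $\fm/\fm^2$. In 2.1 we can then choose $g\in\fm\setminus\fm^2$,
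so that $I\subset\fm$. If $\pi(E_i)=\{0\}$, then $e_i>0$. Otherwise
$\pi(E_i)$ contains points $y\ne0$ arbitrarily near $0$, and
$a_i/m_i\ge\alpha_{f,y}>c(0)$. In both cases $(a_i+t_0e_i)/m_i>c(0)$.
Hence $\lambda=(c(t_0)-c(0))/t_0$ is positive and rational.

We now use the Poincar\'e--Dulac theorem ([1], Chapter~5). It says that,
if the convex hull of the $w_i$ does not contain $0$, then there are
holomorphic coordinates in which $\xi=\xi'+\xi''$, where
$\xi'=\sum_iw_iz_i\partial_i$, and $\xi''$ commutes with $\xi'$ and has
nilpotent linear part. On each $\cO/\fm^j$ this is the Jordan
decomposition of $\xi$. So $\xi f=f$ implies $\xi'f=f$. The weights being
positive, $f$ is a weighted homogeneous polynomial of degree $1$.

Finally, let $0<\beta\le\alpha$. The eigenvalues of $\xi$ on $\cO/\fm^k$
are the numbers $\sum_iw_i\nu_i$ with $\nu\in\bN^n$ and $|\nu|<k$. So (i)
implies (ii) by Lemma~1.2 applied to $\beta$. If (ii) holds, we can take
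$\lambda=\beta-\tau$ in 2.1, with $k$ large. As in 2.3 we get
$c(1)\le\beta<\gamma$ and then $c(1)=\beta$, which proves (iii). That
(iii) implies (i) is the theorem of [6] quoted in the introduction.

\medskip\noindent
{\bf 3.2.~Remarks.}
(i) For an isolated singularity, condition $(a)$ alone implies weighted
homogeneity, by K.~Saito [12]; see [11] for related criteria in terms of
logarithmic vector fields. Theorem~2 does not contain K.~Saito's result,
since it requires $\alpha_{f,x}<1$. On the other hand, it allows $D$ to be
non-reduced and to have non-isolated singularities.

\medskip
(ii) The function $f=z_1^5+z_2^4+z_1^3z_2^2z_3$ is used in [13], 3.4 to
show that $(b)$ cannot be omitted from Theorem~1. It has an Euler vector
field with eigenvalues $1/5$, $1/4$, $-1/10$. So $(b)$ is also needed for
the positivity in Theorem~2.

\end{document}
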